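\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Baxter Algebras and a Group-like Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andrews, Guo, Keigher and Ono
that the $\lambda$-divided power algebra is a Hopf algebra over any
commutative ring. Once the generating series of the basis is divided by
$1+\lambda t$, the axioms can be checked as for a group algebra. The only
result used is the binomial theorem. The same series also yields
isomorphisms between these Hopf algebras.
\end{abstract}

\section{Introduction}

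Group algebras are the Hopf algebras whose axioms are easiest to check.
They are spanned by elements $g$ with $\Delta(g)=g\otimes g$, $\vep(g)=1$
and $S(g)=g^{-1}$, and on such elements each axiom takes one line. In this
paper we show that the same lines prove a theorem about Baxter algebras.

A Baxter operator of weight $\lambda$ on a commutative algebra is a linear
map $P$ such that $P(x)P(y)=P\bigl(xP(y)+P(x)y+\lambda xy\bigr)$. Guo and
Keigher~\cite{GK} described the free algebras with such an operator by
means of mixable shuffles. Andrews, Guo, Keigher and Ono~\cite{AGKO} then
found a Hopf algebra structure on the free Baxter algebra on the empty set,
which for $\lambda=0$ is the divided power Hopf algebra.

Their construction is as follows. Fix a commutative ring $C$ with identity
and an element $\lambda\in C$. Let $A$ be the free $C$-module with basis
$a_0,a_1,\ldots$, and let $\cala_\lambda=(A,\mu,\eta,\Delta,\vep,S)$ be
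given by the $C$-linear maps
\begin{align*}
&(i)&& \mu(a_m\otimes a_n)=\sum_{k=0}^m\lambda^k
   \binom{m+n-k}{m}\binom{m}{k}a_{m+n-k},\qquad \eta(1)=a_0,\\
&(ii)&& \Delta(a_n)=\sum_{k=0}^n\sum_{i=0}^{n-k}(-\lambda)^k\,
   a_i\otimes a_{n-k-i},\\
&(iii)&& \vep(a_0)=1,\qquad \vep(a_1)=\lambda,\qquad
   \vep(a_n)=0\quad(n\geq2),\\
&(iv)&& S(a_n)=(-1)^n\sum_{v=0}^n\binom{n-3}{n-v}\lambda^{n-v}a_v.
\end{align*}
As usual, $\binom{x}{j}=x(x-1)\cdots(x-j+1)/j!$ for integers $x$ and
$j\geq0$.\footnote{The coefficient in $(iv)$ is printed in~\cite{AGKO} as
$\binom{n-3}{v-3}$, whose lower index can be negative. The proof of
\cite[Theorem~2.4]{AGKO} gives it the value $\binom{n-3}{n-v}$ written here,
so the map is the same. Reading a negative lower index as giving zero would
change nothing for $n\geq3$, but would give $S(a_0)=0$, which is impossible
for an antipode when $C\neq0$.}
The main theorem of~\cite{AGKO}, which we prove in Section~\ref{sec:alg}, is

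\begin{theorem}[Andrews, Guo, Keigher, Ono]\label{thm:alg}
For every $C$ and every $\lambda\in C$, the sextuple $\cala_\lambda$ is a
commutative and cocommutative Hopf $C$-algebra.
\end{theorem}

The proof in~\cite{AGKO} takes associativity from~\cite{GK}. It reduces the
compatibility of $\mu$ and $\Delta$ from a sixfold sum to a fourfold binomial
identity, settled by Vandermonde summations and a recurrence in two
variables. The antipode requires a further identity for a triple sum. We
know of no other proof for $\cala_\lambda$ in the literature. The extension
by Ebrahimi-Fard and Guo~\cite{EG} uses the theorem as an input.

More is known about the same algebra with the deconcatenation coproduct and
its counit,
\[
\Delta'(a_n)=\sum_{i=0}^n a_i\otimes a_{n-i},\qquad \vep'(a_n)=\delta_{n,0}.
\]
We denote this structure by $\cald_\lambda$. It is a one-letter version of
the quasi-shuffle Hopf algebras of Newman and Radford~\cite{NR} and
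Hoffman~\cite{Ho}. Guo, Xie and Zhang~\cite{GXZ}, following Zheng, Guo and
Qiu~\cite{ZGQ}, obtain it from a Baxter operator on the tensor square, the
universal property of free Baxter algebras and a connected filtration. They
point out that its coalgebra structure differs from that of $\cala_\lambda$
when $\lambda\neq0$. It is also the Cartier dual of the formal group law
$s+t+\lambda st$, which Drinfeld~\cite[Appendices C and D]{Dr} describes
through integer-valued polynomials.

Our method comes from this last point of view. Encoding the dual of a formal
group law by a group-like series that turns the law into a product is
classical; see Ravenel and Wilson~\cite{RW} and, for Cartier duality,
\cite[Section~6.4]{St}. The coefficients in $(i)$ are linked to the law
$s+t+\lambda st$ in Guo's umbral calculus~\cite{Gu}. What we add is the
observation that the maps $(i)$--$(iv)$ are all encoded in this way by the
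series
\[
G(t)=\frac{1}{1+\lambda t}\sum_{n\geq0}a_nt^n.
\]
This is Lemma~\ref{lem:G}, the only computation in the proof. To deduce
Theorem~\ref{thm:alg} from one of the theories above, one would still have to
match $\cald_\lambda$ with $\cala_\lambda$ and derive $(iv)$, which is the
work done by that lemma. We find that, given the lemma, those theories are
no longer needed. The proof uses no induction, universal property, duality
or change of base ring, and it includes the associativity of $\mu$.

\smallskip

The series $G$ also gives two isomorphisms, proved in Section~\ref{sec:iso}.

\begin{theorem}\label{thm:iso}
Let $\lambda,\nu\in C$.
\begin{enumerate}
\item The Hopf algebras $\cala_\lambda$ and $\cald_\lambda$ are isomorphic.
\item If $C$ is a $\QQ$-algebra, then the Hopf algebras $\cala_\lambda$ and
$\cala_\nu$ are isomorphic.
\end{enumerate}
\end{theorem}

The second statement shows that parts 2 and 3 of the isomorphism theorem
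\cite[Theorem~1.2]{AGKO} do not hold as stated. We locate the discrepancy at
the end of Section~\ref{sec:iso}. It does not affect Theorem~\ref{thm:alg}.

\section{On the Hopf algebra axioms for $\cala_\lambda$}
\label{sec:alg}

In Section~\ref{ss:prelim} we rewrite $(i)$--$(iv)$ as identities for $G$.
The other three subsections read off the axioms. Tensor products are over
$C$, and $xy$ stands for $\mu(x\otimes y)$.

\subsection{Preliminaries}
\label{ss:prelim}

We use formal power series in commuting variables $r,s,t$ with coefficients
in $C$ or in a tensor power of $A$. Linear maps act on coefficients, and the
bilinear operations $xy$ and $x\otimes y$ extend to series by the Cauchy
product. These extensions are $C[[r,s,t]]$-linear in each argument. They
commute with replacing the variables by elements of $C[[r,s,t]]$ without
constant term, since every coefficient involved is a finite sum. None of this
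requires $\mu$ to be associative.

Put
\[
u(t)=1+\lambda t,\qquad s\oplus t=s+t+\lambda st,\qquad \bar t=-t/u(t).
\]
The operation $\oplus$ is commutative, $t\oplus0=t$ and $t\oplus\bar t=0$. It
is associative, as both bracketings of $r\oplus s\oplus t$ equal
$r+s+t+\lambda(rs+rt+st)+\lambda^2rst$. Moreover,
\begin{equation}\label{eq:u}
u(s\oplus t)=u(s)u(t),\qquad\text{and so}\qquad u(\bar t\,)=1/u(t).
\end{equation}
Let $F(t)=\sum_{n\geq0}a_nt^n$ and $G(t)=F(t)/u(t)$. Note that $G(0)=a_0$.

\begin{lemma}\label{lem:G}
We have
\begin{align*}
G(s)G(t)&=G(s\oplus t),& \Delta G(t)&=G(t)\otimes G(t),\\
\vep G(t)&=1,& SG(t)&=G(\bar t\,).
\end{align*}
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
(s\oplus t)^N=\bigl(s(1+\lambda t)+t\bigr)^N
=\sum_{m=0}^N\sum_{k=0}^m\lambda^k\binom{N}{m}\binom{m}{k}s^mt^{N-m+k}.
\]
The monomial $s^mt^n$ occurs when $N=m+n-k$, so its coefficient in
$F(s\oplus t)=\sum_N a_N(s\oplus t)^N$ is the sum in $(i)$. Thus
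\begin{equation}\label{eq:F}
F(s)F(t)=F(s\oplus t).
\end{equation}
Dividing by $u(s)u(t)=u(s\oplus t)$ gives the first identity.

Since $1/u(t)=\sum_k(-\lambda)^kt^k$, definitions $(ii)$ and $(iii)$ say that
\[
\Delta F(t)=F(t)\otimes F(t)/u(t),\qquad \vep F(t)=u(t).
\]
Dividing by $u(t)$ gives the second and third identities.

Finally, negating the $n-v$ factors in the numerator of the binomial
coefficient shows that $(-1)^n\binom{n-3}{n-v}=(-1)^v\binom{2-v}{n-v}$. With
$j=n-v$, definition $(iv)$ and the binomial theorem for the integer exponent
$2-v$ give
\[
SF(t)=\sum_{v\geq0}a_v(-t)^v\sum_{j\geq0}\binom{2-v}{j}(\lambda t)^j
=\sum_{v\geq0}a_v(-t)^vu(t)^{2-v}=u(t)^2F(\bar t\,).
\]
Hence $SG(t)=u(t)F(\bar t\,)=G(\bar t\,)$ by~\eqref{eq:u}.
\end{proof}

Write $G(t)=\sum_{n\geq0}b_nt^n$. From $F=uG$ we get $a_0=b_0$ and
$a_n=b_n+\lambda b_{n-1}$ for $n\geq1$, so the $b_n$ span $A$. Each Hopf
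algebra axiom is linear in each of its arguments. \emph{It is therefore
enough to check it on $G$, with a separate variable for each argument}:
comparing coefficients then gives it on all tuples of the $b_n$.

\subsection{Algebra and Coalgebra Properties}

By Lemma~\ref{lem:G},
\begin{gather*}
\bigl(G(r)G(s)\bigr)G(t)=G(r\oplus s\oplus t)=G(r)\bigl(G(s)G(t)\bigr),\\
G(s)G(t)=G(s\oplus t)=G(t)G(s),\qquad a_0G(t)=G(0\oplus t)=G(t).
\end{gather*}
So $(A,\mu,\eta)$ is a commutative algebra. Likewise,
\begin{gather*}
(\Delta\otimes\id)\Delta G(t)=G(t)\otimes G(t)\otimes G(t)
 =(\id\otimes\Delta)\Delta G(t),\\
(\vep\otimes\id)\Delta G(t)=1\otimes G(t),\qquad
(\id\otimes\vep)\Delta G(t)=G(t)\otimes1,
\end{gather*}
and $G(t)\otimes G(t)$ is unchanged when the tensor factors are switched. So
$(A,\Delta,\vep)$ is a cocommutative coalgebra.

\subsection{Compatibility}

We must show that $\Delta$ and $\vep$ are algebra homomorphisms. By
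definition, $\Delta(a_0)=a_0\otimes a_0$ and $\vep(a_0)=1$. By
Lemma~\ref{lem:G},
\begin{align*}
\Delta\bigl(G(s)G(t)\bigr)&=G(s\oplus t)\otimes G(s\oplus t)\\
 &=G(s)G(t)\otimes G(s)G(t)=\Delta G(s)\cdot\Delta G(t),\\
\vep\bigl(G(s)G(t)\bigr)&=\vep G(s\oplus t)=1=\vep G(s)\cdot\vep G(t).
\end{align*}

\subsection{The Antipode}

By Lemma~\ref{lem:G} once more,
\[
\mu(S\otimes\id)\Delta G(t)=G(\bar t\,)G(t)=G(0)=a_0=\eta\vep G(t),
\]
and $\mu(\id\otimes S)\Delta G(t)=G(t)G(\bar t\,)$ has the same value. Thus
$S$ is an antipode, and Theorem~\ref{thm:alg} is proved. \qed

\section{Isomorphisms obtained from the series $G$}
\label{sec:iso}

The two parts of Theorem~\ref{thm:iso} follow from
Propositions~\ref{pp:dec} and~\ref{pp:poly}. Since antipodes are unique, a
bialgebra isomorphism between Hopf algebras is a Hopf algebra isomorphism.

\begin{prop}\label{pp:dec}
The linear map
\[
\varphi:\cald_\lambda\to\cala_\lambda,\qquad
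a_n\mapsto b_n=\sum_{k=0}^n(-\lambda)^ka_{n-k},
\]
is an isomorphism of bialgebras.
\end{prop}

\begin{proof}
The map is unitriangular, hence bijective. It fixes $a_0$ and sends $F$ to
$G$. By~\eqref{eq:F} and the definition of $\cald_\lambda$,
\[
F(s)F(t)=F(s\oplus t),\qquad \Delta'F(t)=F(t)\otimes F(t),\qquad
\vep'F(t)=1.
\]
Comparing these with the first three identities of Lemma~\ref{lem:G}, we see
that $\varphi$ respects products, coproducts and counits.
\end{proof}

The falling factorial formula in the next proof is known for the basis
$\{a_n\}$; see~\cite{Gu}.

\begin{prop}\label{pp:poly}
Let $C$ be a $\QQ$-algebra. For every $\lambda\in C$, the bialgebra
$\cala_\lambda$ is isomorphic to $C[x]$ with $\Delta(x)=x\otimes1+1\otimes x$
and $\vep(x)=0$.
\end{prop}

\begin{proof}
The coefficient of $st^n$ in $G(s)G(t)=G(s\oplus t)$ gives
$b_1b_n=(n+1)b_{n+1}+n\lambda b_n$. Hence
\[
b_n=\frac{b_1(b_1-\lambda)\cdots(b_1-(n-1)\lambda)}{n!}.
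\]
The algebra homomorphism $C[x]\to A$ with $x\mapsto b_1$ therefore takes a
basis to a basis. The coefficient of $t$ in Lemma~\ref{lem:G} gives
$\Delta(b_1)=b_1\otimes a_0+a_0\otimes b_1$ and $\vep(b_1)=0$, so this
homomorphism also respects coproducts and counits.
\end{proof}

In particular $\cala_0\cong\cala_1$ over $\QQ$, whereas parts 2 and 3 of
\cite[Theorem~1.2]{AGKO} would then give $(0)=(1)$ in $\QQ$. The proof of
\cite[Proposition~3.2]{AGKO} assumes that an isomorphism
$\cala_\lambda\to\cala_\nu$ sends $a_1$ into the span of $a_1,a_2,\ldots$.
The isomorphism supplied by Proposition~\ref{pp:poly} sends $a_1$ to
$a_1+(\lambda-\nu)a_0$.

\end{document}
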